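\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem 1.1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\LCH}{\operatorname{LCH}}
\newcommand{\Aug}{\operatorname{Aug}}

\begin{document}

\title[Connected sums of Legendrian spheres]{Failure of unique factorization for Legendrian spheres in $\R^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we construct a Legendrian sphere $H$ in $\R^{2n+1}$ and infinitely many distinct Legendrian spheres whose connected sums with $H$ are all Legendrian isotopic. All of these spheres have exact Lagrangian fillings with vanishing Maslov class. It follows that neither the non-loose Legendrian surfaces nor the Legendrian surfaces with graded augmentations have unique prime factorizations. These are the two candidates proposed in a question of Rutherford and Sullivan. The spheres are distinguished by the Reidemeister torsion of bilinearized Legendrian contact homology.
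\end{abstract}

\maketitle

\section{Introduction}

This paper concerns connected sums of Legendrian submanifolds of $\R^{2n+1}=J^1\R^n$. The contact structure is $\xi=\ker(dz-p\,dq)$, the Reeb vector field is $\pa_z$, and an $n$-dimensional submanifold is \emph{Legendrian} if its tangent spaces lie in $\xi$. We write $\Lambda\cong\Lambda'$ when $\Lambda$ and $\Lambda'$ are isotopic through Legendrian submanifolds. The \emph{connected sum} $\Lambda\#\Lambda'$ of two closed connected oriented Legendrians is formed by placing them far apart and joining them by a Legendrian tube. This operation is commutative and associative, and the standard unknot $O$ is its neutral element. A Legendrian other than $O$ is \emph{prime} if it is not a sum of two Legendrians other than $O$.

For $n=1$ the operation is completely understood. Etnyre and Honda \cite{EH} proved that the decomposition of a Legendrian knot into smoothly prime summands is unique up to reordering the summands and moving stabilizations between them. The contact homology algebra of a stabilized knot has no augmentation \cite{CHEK}. Knots with augmentations therefore have unique prime factorizations.

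In higher dimensions the connected sum was used by Ekholm, Etnyre and Sullivan \cite{EES2}, who raised the problem of understanding it, and it was shown to be well defined by Dimitroglou Rizell \cite{DR1}. The role of the stabilized knots is now played by Murphy's loose Legendrians \cite{MUR}. A sum with a loose summand is loose, and is thus determined by homotopy theoretic data, so loose Legendrians must be excluded from any uniqueness statement. Rutherford and Sullivan \cite[Question 8.4]{RS} ask whether some class of Legendrian surfaces has well defined prime factorizations. They propose two candidates: all non-loose surfaces, and all surfaces which admit augmentations. Their augmentations are $\Z$-graded, as ours will be. Recall that an exact Lagrangian filling with vanishing Maslov class gives such an augmentation, and that a Legendrian with an augmentation is not loose.

We show that both candidates fail, already for fillable spheres, and that the same happens in every higher dimension. In Section \ref{discs} we build spheres by ambient surgery \cite{DR1,BST} on a fixed Legendrian $S^1\times S^{n-1}$ along loose discs. This way of producing fillings is in the spirit of the flexible Lagrangians of Eliashberg, Ganatra and Lazarev \cite{EGL}. Each disc has an integer invariant, a linking number. We prove that after a connected sum with one fixed sphere this integer can be changed at will.

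To see that the integer matters before the sum is taken, we use in Section \ref{torsion} the Reidemeister torsion of the bilinearized complex of Bourgeois and Chantraine \cite{BC}. Torsion has been used in Floer theory by Sullivan \cite{SUL} among others. The closest precedent for Legendrians is the Turaev torsion of \'Alvarez-Gavela and Igusa \cite{AGI}, which is defined by generating families. Our version is read off from the contact homology algebra, and computing it requires no count of holomorphic discs.

\begin{remark}
Unique factorization is known to fail for manifolds of dimension at least four \cite{BOK} and for high-dimensional knots of codimension two \cite{BAY}. Legendrian spheres with $n\geq 2$ are smoothly unknotted, so the failure found here is invisible in the smooth category.
\end{remark}

Our main result is the following.

\begin{theorem}\label{t:main}
For every $n\ge 2$ there exist Legendrian spheres $H,A_1,A_2,\dots$ in $\R^{2n+1}$ with the following properties.
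\begin{enumerate}
\item Each of them has an embedded exact Lagrangian filling with vanishing Maslov class, diffeomorphic to $S^1\times S^n$ with a ball removed.
\item $A_i$ and $A_j$ are not Legendrian isotopic if $i\neq j$.
\item $A_i\#H$ and $A_j\#H$ are Legendrian isotopic for all $i$ and $j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Let $\mathcal P$ be any collection of Legendrian isotopy classes. If $H$ and all the $A_i$ are connected sums of members of $\mathcal P$, then $A_1\#H$ is such a sum in infinitely many ways, even when the order is disregarded. In particular, for $n\ge2$ unique prime factorization fails for non-loose Legendrians, for Legendrians with graded augmentations, and for exactly fillable Legendrian spheres.
\end{corollary}

Both statements are proved in Section \ref{examples}. We also show there that allowing invertible summands does not repair uniqueness (Remark \ref{units}). We do not decide whether prime factorizations always exist.

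\section{Preliminaries}\label{prel}

This section collects the known results which we use. Subsection \ref{surgery} treats ambient surgery and connected sums, Subsection \ref{loose} the flexibility of discs, and Subsection \ref{ch} contact homology. From now on $n\ge2$. A Legendrian is \emph{graded} if it carries a $\Z$-valued Maslov potential. A grading determines an orientation, and linking numbers are taken with respect to these orientations.

\subsection{Ambient surgery and connected sums}\label{surgery}
We need two cases of the ambient surgery of \cite{DR1} on a Legendrian $\Lambda$.

A \emph{$0$-surgery} attaches a tube to $\Lambda$ along an isotropic arc. The arc meets $\Lambda$ only at its endpoints and is not tangent to $\Lambda$ there. Its symplectic normal bundle carries a Lagrangian frame which is adapted to $\Lambda$ at the endpoints.

An \emph{$(n-1)$-surgery} is performed along a Legendrian disc $D$ which meets $\Lambda$ exactly in $S=\pa D$, in the following normal form. Let $D^+$ be a slightly larger Legendrian disc, and identify a neighborhood of it strictly with a neighborhood of the zero section in $J^1D^+$. There the front of $\Lambda$ consists of two sheets $z=\pm h(q)$ over $D^+\setminus\operatorname{int}D$, joined by a cusp edge over $S$. The result $\Lambda(D)$ of the surgery has instead the two sheets $z=\pm\tilde h(q)$. Here $\tilde h$ is a small positive function on $D^+$ with $\tilde h\ge h$, and $\tilde h=h$ near $\pa D^+$. A grading of $\Lambda$ extends to $\Lambda(D)$.

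In both cases the surgery takes place in an arbitrarily small neighborhood of the arc or disc. Up to Legendrian isotopy it is independent of the choices made in that neighborhood. Hence isotopic surgery data give isotopic results, and surgeries along disjoint data commute. There is an exact Lagrangian cobordism from $\Lambda$ to the new Legendrian, which is cylindrical away from the neighborhood and has a single handle, of index $1$ or $n$ respectively.

The next lemma is the graded form of the uniqueness of connected sums in \cite{DR1}.

\begin{lemma}\label{fusion}
Two components of a graded Legendrian link can be joined by a $0$-surgery over which the grading extends. The result is unique up to graded Legendrian isotopy.
\end{lemma}
\begin{proof}
The end of an arc is described by a point of a component $\Lambda$ and a nonzero vector in $\xi/T\Lambda$. The space of such data is connected, so we may assume that two given arcs agree near their ends. The complement of the link is simply connected of dimension at least five, so the arcs are smoothly isotopic. Since $\pi_2(S^{2n},S^{2n-1})=0$ they are formally isotopic, and by Gromov's $h$-principle for subcritical isotropic embeddings \cite{CE} they are isotopic through isotropic arcs. The model tube is $O(n-1)$-invariant, so it depends only on the path of Lagrangian subspaces spanned by the frame. Such paths with fixed ends are classified by their Maslov index, and the grading extends for exactly one value of the index.
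\end{proof}

For a graded link $K$ with two components we call the resulting connected Legendrian the \emph{fusion} of $K$ and denote it by $F(K)$. The connected sum of two oriented Legendrians with vanishing Maslov class is the fusion of their split union, for gradings which induce the orientations. The choice of gradings is immaterial, because a loop of unitary rotations of one summand shifts its grading by $2$.

\subsection{Loose discs}\label{loose}
In the following statement a disc is a properly embedded open $n$-disc, and all homotopies and isotopies have compact support. A Legendrian disc in a contact manifold $Y$ is \emph{loose} if it has a loose chart in $Y$.

\begin{theorem}\label{hprinciple}
Let $Y$ be a contact manifold of dimension $2n+1\ge5$.
\begin{enumerate}
\item A formal Legendrian disc which is Legendrian outside a compact set is formally isotopic to a loose Legendrian disc.
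\item Formally isotopic loose Legendrian discs are Legendrian isotopic.
\item If $Y$ is simply connected, then homotopic smooth discs are smoothly isotopic.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are due to Murphy \cite{MUR}; see also \cite[Chapter 7]{CE}. Part (3) is due to Haefliger \cite{HAE}; see also \cite{DAX}. Recall also that a formal Legendrian structure can be carried along any smooth isotopy.

\subsection{Contact homology}\label{ch}
The differential graded algebra (DGA) $\A(\Lambda)$ of a closed graded Legendrian is the free unital $\Z_2$-algebra on its Reeb chords. It is $\Z$-graded, and its stable tame isomorphism class is invariant under graded Legendrian isotopy \cite{CHEK,EES1}. If the chords $a_1,\dots,a_m$ are ordered by length, the DGA is \emph{triangular}: $\pa a_i$ involves only $a_1,\dots,a_{i-1}$.

Let $\F$ be the algebraic closure of $\Z_2$. An \emph{augmentation} is a unital algebra map $\ep\colon\A\to\F$ which satisfies $\ep\pa=0$ and vanishes in nonzero degrees. We write $\LCH_*(\ep)$ for its linearized homology. We use the following four facts.

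\begin{enumerate}
\item[(C1)] The DGA of a connected loose Legendrian has no augmentation \cite{EES2,MUR}.
\item[(C2)] Let $L$ be a graded exact filling of a possibly disconnected Legendrian. Then $L$ induces a $\Z_2$-valued augmentation $\ep$ with $\LCH_j(\ep)\cong H^{n-j}(L;\Z_2)$ \cite{EKH,DR2}.
\item[(C3)] The DGA of a fusion $F(K)$ is, for generic data, tamely isomorphic to the following DGA \cite[Theorem 1.6]{DR1}. It is generated by the chords of $K$ and one element $e$ of degree $n-1$ with $\pa e=0$. The differential of a chord counts holomorphic discs with boundary on $K$, with a letter $e$ inserted for each boundary point constraint at one of the two feet of the tube. Setting $e=0$ gives $\A(K)$.
\item[(C4)] The DGA of a Legendrian sphere in $\R^{2n+1}$ is $(n+1)$-Calabi--Yau \cite[Theorem 1.1]{LEG}. That is, the diagonal bimodule is quasi-isomorphic to its derived bimodule dual, shifted by $n+1$.
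\end{enumerate}

\section{A torsion for Legendrian spheres in $\R^{2n+1}$}\label{torsion}

Here we develop the invariant which separates our examples. We define the torsion of a pair of augmentations in Subsection \ref{deftorsion}. In Subsection \ref{families} we extract a finiteness statement from it, and in Subsection \ref{fused} we compute it for certain fusions.

\subsection{Defining the torsion}\label{deftorsion}
Let $\A$ be a DGA over $\Z_2$ which is free on $a_1,\dots,a_m$, and let $\ep,\eta$ be augmentations. Define a linear map $u\mapsto u^{\ep,\eta}$ on words by
\[
(b_1\cdots b_r)^{\ep,\eta}=\sum_{j=1}^r\ep(b_1\cdots b_{j-1})\,\eta(b_{j+1}\cdots b_r)\,b_j .
\]

\begin{definition}
The complex $C(\ep,\eta)$ is the $\F$-vector space with basis $y,a_1,\dots,a_m$, where $|y|=-1$, and with differential
\[
dy=0,\qquad da=(\pa a)^{\ep,\eta}+(\ep(a)+\eta(a))\,y .
\]
If it is acyclic, we denote its Reidemeister torsion in this basis by $\tau(\ep,\eta)\in\F^\times$.
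\end{definition}

We normalize torsion so that a complex with basis $a,b$ and $da=cb$ has torsion $c^{(-1)^{|a|}}$. There are no signs in characteristic two. Torsion is multiplicative in short exact sequences of based complexes, and an acyclic based complex defined over $\Z_2$ has torsion $1$.

The quotient of $C(\ep,\eta)$ by $y$ is the bilinearized complex of \cite{BC}. When $\ep=\eta$ the generator $y$ splits off, and the rest is the linearized complex. In general $C(\ep,\eta)$ is obtained, up to a shift by one, by applying $\ep$ and $\eta$ to the standard finite resolution of the diagonal bimodule of $\A$. For the DGA of a Legendrian sphere, (C4) therefore gives
\begin{equation}\label{duality}
\dim H_j\,C(\ep,\eta)=\dim H_{n-1-j}\,C(\eta,\ep).
\end{equation}

A DGA map $f\colon\B\to\A$ induces a chain map $f_*\colon C(\ep f,\eta f)\to C(\ep,\eta)$ by $y\mapsto y$ and $b\mapsto f(b)^{\ep,\eta}$. This construction respects composition.

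\begin{lemma}\label{tame}
If $\A$ and $\B$ are stable tame isomorphic, there is a DGA map $f\colon\B\to\A$ such that $f_*$ is a quasi-isomorphism for all $\ep,\eta$, and such that $\tau(\ep f,\eta f)=\tau(\ep,\eta)$ in the acyclic case.
\end{lemma}
\begin{proof}
We take for $f$ the inclusion of $\B$ in a stabilization, followed by the tame isomorphism and the projection from a stabilization to $\A$. An elementary automorphism sends one generator $a_j$ to $a_j+u$, where $u$ does not involve $a_j$. It induces an isomorphism with determinant $1$ in each degree. The inclusion in a stabilization induces an injection of based complexes, and the quotient is acyclic and defined over $\Z_2$. The projection is a left inverse of such an inclusion.
\end{proof}

Now suppose that $\A$ is triangular. We recall how augmentations are deformed by DGA homotopies; compare \cite{NRSSZ}. Let $\kappa$ be an $\F$-valued function on the generators which is supported in degree $-1$. By induction on $i$ we define an algebra map $\ep^\kappa\colon\A\to\F$, and a linear extension $\hat\kappa$ of $\kappa$, by
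\[
\hat\kappa(uv)=\hat\kappa(u)\,\ep^\kappa(v)+\ep(u)\,\hat\kappa(v),\qquad
\ep^\kappa(a_i)=\ep(a_i)+\hat\kappa(\pa a_i).
\]

\begin{lemma}\label{homotopy}
The map $\ep^\kappa$ is an augmentation. For every augmentation $\eta$ there are isomorphisms $C(\ep,\eta)\cong C(\ep^\kappa,\eta)$ and $C(\eta,\ep)\cong C(\eta,\ep^\kappa)$ given by unitriangular matrices. In particular they preserve torsion.
\end{lemma}
\begin{proof}
We prove by induction that $\ep^\kappa\pa=0$ and $\ep+\ep^\kappa=\hat\kappa\pa$ on the subalgebra generated by $a_1,\dots,a_i$. The inductive hypothesis gives $\ep^\kappa(\pa a_i)=\ep(\pa a_i)+\hat\kappa(\pa^2a_i)=0$. Then $\ep+\ep^\kappa$ and $\hat\kappa\pa$ satisfy the same product rule as $\hat\kappa$ and agree on generators, so they are equal.

Next, apply $\eta$ in the definition of $d$ but leave out $\ep$. This gives a differential on the free left $\A\otimes\F$-module with basis $y,a_1,\dots,a_m$. Its matrix $M$ is strictly triangular and satisfies $\pa M+M^2=0$. The matrices of the two complexes $C(\ep,\eta)$ and $C(\ep^\kappa,\eta)$ are $\ep(M)$ and $\ep^\kappa(M)$. Applying $\hat\kappa$ to $\pa M+M^2=0$ gives
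\[
\ep(M)\,(1+\hat\kappa(M))=(1+\hat\kappa(M))\,\ep^\kappa(M).
\]
The matrix $1+\hat\kappa(M)$ is unitriangular and preserves degrees. The second isomorphism is obtained in the same way with right modules.
\end{proof}

\subsection{Rigid families}\label{families}
The augmentations of $\A$ form an affine algebraic set $\Aug(\A)$ over $\F$, with the values on the generators of degree $0$ as coordinates. The Zariski tangent space at $\ep$ of the defining equations is the space of degree $0$ cocycles of the linearized complex.

\begin{definition}
A \emph{rigid family} is an algebraic map $\F^\times\to\Aug(\A)$, $t\mapsto\ep_t$, such that
\begin{itemize}
\item $C(\ep_s,\ep_t)$ is acyclic if and only if $s\ne t$, and
\item $\LCH_0(\ep_1)$ is one-dimensional, and the derivative $\dot\ep_1$ at $t=1$ is nonzero on it.
\end{itemize}
The family has \emph{degree} $k$ if, for every $t$ and all but finitely many $c\in\F$, the equation $\tau(\ep_s,\ep_t)=c$ has exactly $k$ solutions $s$.
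\end{definition}

By Lemma \ref{tame}, stable tame isomorphic DGAs have rigid families of the same degrees: we replace $\ep_t$ by $\ep_tf$, whose derivative at $t=1$ is $\dot\ep_1f_*$.

\begin{proposition}\label{finite}
Only finitely many numbers occur as degrees of rigid families of a given triangular DGA.
\end{proposition}
\begin{proof}
For a rigid family consider the algebraic map $\Psi(t,\kappa)=\ep_t^\kappa$, whose domain is the product of $\F^\times$ and an affine space. The image of its differential at $(1,0)$ is spanned by $\dot\ep_1$ and the coboundaries $\kappa\circ d$. By rigidity this is the whole space of degree $0$ cocycles. The closure of the image of $\Psi$ is irreducible, and its dimension is at least the rank of this differential. Hence it is an irreducible component of $\Aug(\A)$. By Chevalley's theorem the image contains a dense open subset of that component.

There are finitely many components, so it suffices to show that two families $\ep_t$ and $\ep'_t$ which give the same component have equal degrees $k$ and $k'$. The images of $\Psi$ and $\Psi'$ share a dense open set. Thus for all $t$ outside a finite set $E$ there is a $g(t)\in\F^\times$ with $(\ep'_t)^{\kappa'}=(\ep_{g(t)})^{\kappa}$ for some $\kappa,\kappa'$. By Lemma \ref{homotopy},
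\[
C(\ep'_s,\ep'_t)\cong C(\ep_{g(s)},\ep_{g(t)})\qquad(s,t\notin E),
\]
by an isomorphism which preserves torsion. These complexes are acyclic for $s\neq t$, so $g$ is injective. Fix $t\notin E$. For all but finitely many $c$, the $k'$ solutions of $\tau(\ep'_s,\ep'_t)=c$ lie outside $E$, and $g$ maps them to distinct solutions of $\tau(\ep_s,\ep_{g(t)})=c$. Hence $k'\le k$, and by symmetry $k'=k$.
\end{proof}

\subsection{The torsion of a fusion}\label{fused}
Let $K=K^+\cup K^-$ be a graded link of two spheres. For a Reeb chord $a$, put $i(a)=1$ if $a$ starts on $K^+$ and $i(a)=0$ otherwise. Put $f(a)=1$ if $a$ ends on $K^+$ and $f(a)=0$ otherwise. The chord is \emph{mixed} if $i(a)\neq f(a)$. Set
\[
\ell(K)=\sum_a(-1)^{|a|}\,i(a),\qquad \ell'(K)=\sum_a(-1)^{|a|}f(a).
\]

Let $K^+_\delta$ be a small translate of $K^+$ in the direction $\pa_z$. If we move it upwards to infinity, it crosses $K$ once for each chord $a$ which starts on $K^+$. The sign of the crossing is $(-1)^{|a|}$ times a constant depending only on $n$. This is the local computation behind the formula for the Thurston--Bennequin invariant in \cite{EES2}. Hence
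\begin{equation}\label{linking}
\ell(K)=\pm\lk(K^+_\delta,K),
\end{equation}
and in particular $\ell(K)$ is invariant under graded isotopy.

\begin{proposition}\label{compute}
Suppose that $K^+$ is loose and that $\ell(K)$ is odd. Suppose also that $K$ has a $\Z_2$-valued augmentation whose linearized homology has dimension one in degrees $0$ and $n$, and vanishes in all other degrees. Then $\A(F(K))$ has a rigid family of degree at least $|\ell(K)|$.
\end{proposition}
\begin{proof}
We use the model (C3) for $\A(F(K))$. Give each occurrence of $e$ the labels $i=f=1$ if it comes from the foot on $K^+$, and $i=f=0$ otherwise. Following the boundary of a disc shows that each word $b_1\cdots b_r$ in $\pa a$ satisfies
\begin{equation}\label{composable}
i(b_1)=i(a),\qquad f(b_j)=i(b_{j+1}),\qquad f(b_r)=f(a),
\end{equation}
and that the empty word occurs only if $a$ is not mixed. (With the other convention for reading boundaries, pass to opposite algebras throughout.)

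\smallskip
\emph{Choosing the augmentation.} An augmentation of $K$ which vanishes on all mixed chords restricts to an augmentation of $K^+$, by \eqref{composable}. By (C1) there is no such augmentation. So every augmentation is nonzero on a first mixed chord, in the order by length. Among the $\Z_2$-valued augmentations with the given linearized homology, choose $\ep$ so that this chord $m$ comes as late as possible. By \eqref{composable},
\[
\ep_t(a)=t^{i(a)-f(a)}\ep(a),\qquad \ep_t(e)=0
\]
defines augmentations of $K$ and of $F(K)$ for $t\in\F^\times$. The derivative $\theta=\dot\ep_1$ equals $\ep$ on the mixed chords and vanishes on the others. It is a cocycle for the linearized differential $d_\ep$ of $K$.

We claim that $\theta$ is not a coboundary. Suppose that $\theta=\kappa\circ d_\ep$, where we may take $\kappa$ to be $\Z_2$-valued. If $\ep^\kappa$ agrees with $\ep$ on all chords before $a$, then
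\[
\ep^\kappa(a)=\ep(a)+\kappa(d_\ep a)=\ep(a)+\theta(a).
\]
Since $\theta$ vanishes before $m$, induction shows that $\ep^\kappa=\ep$ before $m$ and that $\ep^\kappa(m)=0$. By Lemma \ref{homotopy}, $\ep^\kappa$ has the same linearized homology as $\ep$. This contradicts the choice of $\ep$.

Let $z_0$ and $z_n$ be cycles over $\Z_2$ which generate $\LCH_*(\ep)$ for $K$. We have shown that $\theta(z_0)=1$.

\smallskip
\emph{Rescaling the complex.} Consider the complex $C(\ep_s,\ep_t)$ of $F(K)$. Put $x=t/s$, and replace each chord $a$ in the basis by
\[
\tilde a=s^{-i(a)}t^{f(a)}a .
\]
We extend $a\mapsto\tilde a$ linearly. By \eqref{composable}, an occurrence of a letter $b$ in $\pa a$ contributes to $da$ its contribution at $s=t=1$ multiplied by $s^{i(a)-i(b)}t^{f(b)-f(a)}$. The coefficient of $y$ in $d\tilde a$ is $(x^{i(a)}+x^{f(a)})\ep(a)$. Therefore
\[
d\tilde a=\widetilde{d_\ep a}+(1+x)\,\theta(a)\,y+\bigl(\rho_0(a)+x\rho_1(a)\bigr)\,e .
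\]
Here $\rho_0$ and $\rho_1$ are $\Z_2$-valued functionals on the chords of degree $n$. They collect the occurrences of $e$ with labels $0$ and $1$, and they are independent of $s$ and $t$.

The elements $y,\tilde z_0,e,\tilde z_n$ have the distinct degrees $-1,0,n-1,n$. They span a subcomplex, with
\[
d\tilde z_0=(1+x)\,y,\qquad d\tilde z_n=\bigl(\rho_0(z_n)+x\rho_1(z_n)\bigr)\,e .
\]
In the rescaled basis the quotient is acyclic and defined over $\Z_2$. So the homology in degree $-1$ is nonzero exactly when $s=t$. By \eqref{duality}, the same is true in degree $n$. This forces $\rho_0(z_n)=\rho_1(z_n)=1$. Thus $C(\ep_s,\ep_t)$ is acyclic exactly when $s\neq t$. For $s=t=1$ its homology in degree $0$ is spanned by $z_0$, and $\theta(z_0)=1$. Hence the family is rigid.

\smallskip
\emph{Computing the degree.} Changes of basis defined over $\Z_2$ do not affect torsion. So the torsion in the rescaled basis is $(1+x)^\nu$, where $\nu=1+(-1)^n$. Returning to the basis of chords gives
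\[
\tau(\ep_s,\ep_t)=s^{\ell(K)}\,t^{-\ell'(K)}\,(1+t/s)^\nu .
\]
Fix $t$. Since $\ell(K)$ is odd and $\nu$ is even, this rational function of $s$ has nonzero derivative, so it is separable. It takes a generic value $|\ell(K)|$ times if $\nu=0$, and $\max\{\ell(K),\,2-\ell(K),\,2\}$ times if $\nu=2$. In both cases the degree of the family is at least $|\ell(K)|$.
\end{proof}

\section{Surgery discs}\label{discs}

We now turn to the geometry. In Subsection \ref{model} we associate a fillable sphere to each surgery disc on a fixed Legendrian $T$, and we define $H$. In Subsection \ref{slide} we change the disc without changing the connected sum with $H$.

\subsection{Modeling the spheres}\label{model}
Take a standard Legendrian unknot and divide it into two discs $\Delta$ and $D_*$ with common boundary $S$. In its $1$-jet neighborhood, let $O$ be the sphere whose front consists of two sheets $z=\pm h(q)$ over $\Delta$, joined by a cusp edge over $S$. This is again a standard unknot, with equator $S$. We fix a grading of it.

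Perform a $0$-surgery on $O$ along an arc which joins the two hemispheres and misses $D_*$, with the frame for which the grading extends. Call the result $T$. It is a graded Legendrian $S^1\times S^{n-1}$, and it agrees with $O$ outside a closed ball $N$ which contains the arc and misses $D_*$.

\begin{definition}
A \emph{surgery disc} is a Legendrian embedding $D$ of the $n$-disc which agrees with $D_*$ near the boundary, and whose interior misses $T\cup N$. We put
\[
K(D)=O(D),\qquad A(D)=T(D),\qquad H=A(D_*).
\]
\end{definition}

The link $K(D)$ consists of two spheres. We let $K^+(D)$ be the one which comes from the upper hemisphere. Since the two surgeries commute, $A(D)=F(K(D))$, and this is a sphere. For two smooth discs which agree near their boundaries, the difference $D-D'$ is an $n$-cycle.

\begin{lemma}\label{properties}
Let $D$ and $D'$ be surgery discs.
\begin{enumerate}
\item $A(D)$ has an exact filling with vanishing Maslov class, diffeomorphic to $S^1\times S^n$ with a ball removed.
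\item $K(D)$ has a $\Z_2$-valued augmentation whose linearized homology has dimension one in degrees $0$ and $n$, and vanishes in all other degrees.
\item If $D$ is loose in the complement of $T\cup N$, then $K^+(D)$ is loose.
\item $\ell(K(D))-\ell(K(D'))=\pm\lk(D-D',T)$, with a sign independent of the discs.
\end{enumerate}
\end{lemma}
\begin{proof}
The standard disc filling of $O$, followed by the cobordism of the surgery along $D$, is an exact filling of $K(D)$ diffeomorphic to $S^n\times[0,1]$. It is simply connected, so it is graded, and it induces the given grading of $K(D)$. Now (2) follows from (C2). The $0$-surgery adds a $1$-handle which joins the two boundary components and over which the grading extends. This proves (1).

For (3), choose $\tilde h$ to be a small constant on a neighborhood of the part of $D$ which lies in the loose chart. There $K^+(D)$ is a translate of $D$ in the direction $\pa_z$, and the translated chart is a loose chart for it.

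For (4), write $K=K(D)$. The $1$-jets of $s\tilde h$ and of $sh$, for $-1\le s\le 1$, sweep out two chains over $D^+$ whose difference has boundary $\pm(K-O)$. Both chains lie in $\{z\le\tilde h\}$, so they miss $K^+_\delta$. By \eqref{linking}, $\ell(K)=\pm\lk(K^+_\delta,O)$. We may use the same function $\tilde h$ near $S$ for both discs. Then $K^+_\delta(D)-K^+_\delta(D')$ is homologous to $D-D'$ in the complement of $O$. Finally $T-O$ is a cycle in the ball $N$, so $\lk(D-D',O)=\lk(D-D',T)$.
\end{proof}

We need a local description of the connected sum with $H$. Let $B\subset J^1\R^n$ be the box $|q|,|p|,|z|\le1$, and let $B_0$ be its zero section. A \emph{chart} for a graded Legendrian $\Lambda$ is a coorientation preserving contact embedding $\iota\colon B\to\R^{2n+1}$ with $\iota^{-1}(\Lambda)=B_0$ which preserves the orientation of $B_0$. A graded Legendrian $U_0\subset B\setminus B_0$ has an image $\iota(U_0)$. We grade the image so that $\iota$ shifts the gradings of $U_0$ and $B_0$ by the same amount.

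\begin{lemma}\label{meridian}
There is a graded Legendrian sphere $U_0\subset\operatorname{int}B\setminus B_0$ with the following property. For every closed connected graded Legendrian $\Lambda$ and every chart $\iota$ for $\Lambda$, the sphere $U=\iota(U_0)$ satisfies $\lk(U,\Lambda)=\pm1$ and $F(\Lambda\cup U)\cong\Lambda\#H$.
\end{lemma}
\begin{proof}
The link $K(D_*)$ consists of the $1$-jets of a positive function and its negative over the unknot $\Delta\cup D_*$. It is therefore isotopic to the unknot together with a small Reeb push-off. Its linking number is, up to sign, the Thurston--Bennequin invariant of the unknot, which is $\pm1$.

Pass to the standard contact sphere $S^{2n+1}$, and identify one component with the real sphere $S^n$. The subgroup $SO(n+1,1)$ of $SU(n+1,1)$ acts by contactomorphisms which preserve $S^n$. It contains a flow with a single source and a single sink, both on $S^n$. This flow carries the second component into a chart around the sink, and we let $U_0$ be its preimage under the chart. An isotopy of Legendrian links generically misses a point, so the lemma holds for the unknot and this chart.

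Any two charts for a connected $\Lambda$ are isotopic through charts. Indeed, we can move their centers together and conjugate by the dilations $(q,p,z)\mapsto(sq,sp,s^2z)$. This reduces the claim to the connectedness of the group of conformally symplectic linear maps, with positive factor, which preserve an oriented Lagrangian subspace. So the graded link $\Lambda\cup U$ does not depend on the chart. Write $\Lambda\cong\Lambda\#O$ and place the chart on the summand $O$. The two $0$-surgeries can be made along disjoint arcs. Performing them in the other order gives $\Lambda\#H$.
\end{proof}

\subsection{Sliding a sphere through the disc}\label{slide}
Choose an embedded loop $\lambda\subset T$ which passes once through the tube and crosses $S$ once, transversally. A neighborhood of $\lambda$ in $\R^{2n+1}$ is contactomorphic to a neighborhood of the core circle of the zero section in $J^1(S^1\times\R^{n-1})$, with $T$ corresponding to the zero section. Let $\iota$ be a small chart for $T$, given by rescaling these coordinates around a point of $\lambda$, and disjoint from $N\cup D_*$. Put
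\[
U=\iota(U_0),\qquad W=T\cup N\cup\iota(B).
\]
By Theorem \ref{hprinciple}(1), applied to $D_*$, there is a surgery disc $D_0$ whose interior lies in $\R^{2n+1}\setminus W$ and is loose there.

\begin{proposition}\label{sliding}
For every $j\in\Z$ there is a surgery disc $D_j$, whose interior lies in $\R^{2n+1}\setminus W$ and is loose there, such that
\[
\lk(D_j-D_0,T)=j\qquad\text{and}\qquad A(D_j)\#H\cong A(D_0)\#H .
\]
\end{proposition}
\begin{proof}
\emph{Moving $U$ around $\lambda$.} Translation in the $S^1$-direction moves $U$ through a loop of Legendrian spheres in the complement of $T$. Traverse this loop $k$ times, where $k\in\Z$. Extend the motion to a contact isotopy $\chi_t$, $0\le t\le1$, with compact support in $\R^{2n+1}\setminus T$. Put $\psi=\chi_1^{-1}$ and $D'=\psi(D_0)$.

Translation preserves Maslov potentials in $J^1(S^1\times\R^{n-1})$. These correspond to Maslov potentials in $\R^{2n+1}$, because $\lambda$ has Maslov number zero. So $\psi$ preserves the graded link $T\cup U$.

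The cycle $D'-D_0$ bounds the chain swept out by the discs $\chi_t^{-1}(D_0)$, which move only in the complement of $T$. Hence $\lk(D'-D_0,T)=0$. The intersection number of this chain with $U$ is, up to sign, the intersection number of $D_0$ with the $(n+1)$-cycle $Q$ swept out by $\chi_t(U)$. This number is $\pm\lk(Q,S)$.

To compute it, let $V$ be a chain in $\iota(B)$ bounded by $U$. It meets $T$ algebraically once, by Lemma \ref{meridian}. The translates of $V$ sweep out a chain bounded by $Q$. Each point of $V\cap T$ traces a curve parallel to $\lambda$, traversed $k$ times, and $\lambda$ meets $S$ once. Thus $\lk(Q,S)=\pm k$. Choosing $k=\pm j$ suitably, we get
\begin{equation}\label{afterslide}
\lk(D'-D_0,T)=0,\qquad \lk(D'-D_0,U)=j .
\end{equation}

\smallskip
\emph{Adding the tube.} Let $\bar D$ be a smooth disc obtained by tubing $D_0$ to $|j|$ small fibers of the normal sphere bundle of $T$, all in the complement of $W$. We orient the fibers so that
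\begin{equation}\label{target}
\lk(\bar D-D_0,T)=j,\qquad\lk(\bar D-D_0,U)=0 .
\end{equation}
The second equality holds automatically, because $U$ bounds in $\iota(B)$.

Choose a framed arc $\gamma$ from $T$ to $U$ in the interior of $\iota(B)$ which defines the fusion of $T\cup U$. By general position we may assume that $\bar D$ misses the arc $\psi(\gamma)$. Form the fusion $R$ inside a ball neighborhood $N_\gamma\subset\iota(B)$ of $\gamma$, so thin that $N'=\psi(N_\gamma)$ also misses $\bar D$. Then $R'=\psi(R)$ is the fusion of $T\cup U$ along $\psi(\gamma)$.

The disc $D_0$ is loose in the complement of $R$, so $D'$ is loose in $Y=\R^{2n+1}\setminus R'$. Commuting surgeries and using Lemma \ref{meridian}, we obtain
\begin{equation}\label{first}
R'(D')=\psi(R(D_0))\cong R(D_0)=F(A(D_0)\cup U)\cong A(D_0)\#H .
\end{equation}

\smallskip
\emph{Moving the disc away from $U$.} The cycle $R'-T-U$ lies in the ball $N'$, which misses both $D'$ and $\bar D$. By \eqref{afterslide} and \eqref{target},
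\[
\lk(D'-\bar D,R')=\lk(D'-\bar D,T)+\lk(D'-\bar D,U)=-j+j=0 .
\]
Since $R'$ has codimension $n+1$, the manifold $Y$ is $(n-1)$-connected. Since $R'$ is connected and oriented, Alexander duality and the Hurewicz theorem show that linking with $R'$ gives an isomorphism $\pi_n(Y)\cong\Z$. So $D'$ and $\bar D$ are homotopic in $Y$ relative to a collar of the boundary. By Theorem \ref{hprinciple}(3) they are smoothly isotopic. This isotopy gives $\bar D$ a formal Legendrian structure.

The interior of $\bar D$ lies in the open subset $Y_0=\R^{2n+1}\setminus(W\cup N')$ of $Y$. By Theorem \ref{hprinciple}(1) it is formally isotopic in $Y_0$ to a loose Legendrian disc $D_j$, and $\lk(D_j-D_0,T)=j$. The discs $D_j$ and $D'$ are loose and formally isotopic in $Y$. By Theorem \ref{hprinciple}(2) they are Legendrian isotopic in $Y$, relative to a collar. Therefore $R'(D')\cong R'(D_j)$.

The disc $D_j$ misses $N'$ and $\iota(B)$. So $\iota$ is a chart for $A(D_j)$, and $R'(D_j)$ is the fusion of $A(D_j)\cup U$ along $\psi(\gamma)$. By Lemmas \ref{fusion} and \ref{meridian} it is isotopic to $A(D_j)\#H$. Together with \eqref{first} this proves the proposition.
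\end{proof}

\section{Examples}\label{examples}

The spheres $A(D_j)$ provide the examples announced in the introduction. We recall the statement.

\begin{theorem*}
For every $n\ge 2$ there exist Legendrian spheres $H,A_1,A_2,\dots$ in $\R^{2n+1}$ with the following properties.
\begin{enumerate}
\item Each of them has an embedded exact Lagrangian filling with vanishing Maslov class, diffeomorphic to $S^1\times S^n$ with a ball removed.
\item $A_i$ and $A_j$ are not Legendrian isotopic if $i\neq j$.
\item $A_i\#H$ and $A_j\#H$ are Legendrian isotopic for all $i$ and $j$.
\end{enumerate}
\end{theorem*}
\begin{proof}
Take $H=A(D_*)$ and the discs $D_j$ of Proposition \ref{sliding}. The spheres $H$ and $A(D_j)$ have the required fillings by Lemma \ref{properties}(1). All the sums $A(D_j)\#H$ are isotopic by Proposition \ref{sliding}. It remains to show that the $A(D_j)$ represent infinitely many Legendrian isotopy classes.

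By Lemma \ref{properties}(4) we have $\ell(K(D_j))=\ell(K(D_0))\pm j$. Consider those $j$ for which this number is odd. By Lemma \ref{properties}(2) and (3), Proposition \ref{compute} applies to $K(D_j)$. So the DGA of $A(D_j)$ has a rigid family of degree at least $|j|-|\ell(K(D_0))|$.

If infinitely many of these spheres were isotopic to one sphere $\Lambda$, then $\A(\Lambda)$ would have rigid families of arbitrarily large degree. This contradicts Proposition \ref{finite}. We can therefore choose the $A_i$ as a pairwise non-isotopic subsequence. The DGA of a connected Legendrian does not depend on its orientation, so the $A_i$ are distinct as unoriented Legendrians as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Choose factorizations of $H$ and of each $A_i$, regarded as finite multisets in $\mathcal P$. The multisets chosen for the $A_i$ are pairwise distinct, since the $A_i$ are. Adding the multiset of $H$ to each of them gives infinitely many distinct factorizations of $A_1\#H$.

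The spheres $H$, $A_i$ and $A_1\#H$ have exact fillings with vanishing Maslov class. By (C2) and (C1) they have graded augmentations and are not loose. So they belong to each of the three classes, and in each class either existence or uniqueness of prime factorizations fails.
\end{proof}

\begin{remark}\label{units}
Call a Legendrian sphere $P$ \emph{invertible} if $P\#P'\cong O$ for some sphere $P'$. We claim that the $A_i$ represent infinitely many classes even modulo invertible summands.

By (C3), a $\Z_2$-valued augmentation of $P\#P'$ gives augmentations of $P$ and $P'$ whose linearized homologies have total dimension at most two. By \eqref{duality} each of them is nonzero in degree $n$. So the linearized homology of $P$ is spanned by one cycle $z$ of degree $n$.

Let $\ep_t$ be a rigid family for a sphere $\Lambda$. Extend it to $\Lambda\#P$ by this augmentation of $P$ and by $\ep_t(e)=0$. The chords of $P$ together with $e$ span a subcomplex $C'$ of $C(\ep_s,\ep_t)$ which is defined over $\Z_2$. The quotient is the corresponding complex of $\Lambda$. If $dz=0$ in $C'$, then for $s\neq t$ the total complex would have homology in degree $n$ but none in degree $-1$, contrary to \eqref{duality}. Hence $dz=e$, and $C'$ is acyclic with torsion $1$.

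So $\Lambda\#P$ has a rigid family of the same degree as the one for $\Lambda$. By Proposition \ref{finite}, no sphere is isotopic to $A_i\#P_i$, with $P_i$ invertible, for infinitely many $i$.
\end{remark}

\end{document}
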